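# Short Proofs for the Complexity of Temporal Reachability Graph Realizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability Graph Realizability (RGR) asks for a temporal graph in which exactly the prescribed ordered pairs of vertices are joined by temporal paths. Erlebach, Michail, and Morawietz (ESA 2025) proved that ten of its twelve standard versions are NP-complete, the other two being trivial. They also solved the undirected versions in $\mathrm{fes}^{O(\mathrm{fes}^2)}\cdot n^{O(1)}$ time, where $\mathrm{fes}$ is the feedback edge set number of the solid graph. We give short, self-contained proofs of both results. Our reductions use one vertex per variable and two per clause, together with a uniform way of supplying the arcs that should impose no constraint. Our algorithm guesses $O(\mathrm{fes}^2)$ labels and obtains all others from one topological sort. The proofs also show that every undirected version is hard on triangle-free solid graphs, and that every nontrivial directed version is hard on digraphs with a feedback arc set of size one.

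## 1 Introduction

In a temporal graph, every edge carries a set of time labels, and a temporal path has to traverse its edges in chronological order. The *reachability graph* records which vertices can reach which others by such paths. Casteigts, Corsini, and Sarkar [4] asked how hard it is to recognize reachability graphs. The question has six undirected and six directed versions, depending on whether paths are strict and on which labelings are allowed.

Erlebach, Michail, and Morawietz [8] obtained the classification in Table 1. Their hardness results hold for bounded degree in the undirected case and for a bounded feedback arc set in the directed case, and they come with lower bounds under the Exponential Time Hypothesis (ETH). Their main algorithm is fixed-parameter tractable for the feedback edge set number of the *solid graph*, which joins the mutually reachable pairs. We reprove both results at full strength, without using any lemma of [8].

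| | undirected | directed |
|---|---|---|
| Any Strict, Simple Strict | NP-complete (Theorem 4) | trivial [6] |
| Any Non-strict, Simple Non-strict | NP-complete (Theorem 4) | NP-complete (Theorem 12) |
| Proper, Happy | NP-complete (Theorem 4) | NP-complete (Theorem 12) |

*Table 1. The classification of [8], with pointers to our proofs.*

The undirected hardness proof in [8] checks a 16-vertex variable gadget against a $20\times20$ matrix. A second reduction, using cliques and Hamiltonian cycles, covers four of the versions. We instead show once that any set of arcs can be made optional (Lemma 3). After that, one reduction whose intended solution is a star forest covers all six versions. Its solid graph is triangle-free, which answers a question from the conclusion of the arXiv version of [8]. The same encoding works in the directed case.

The algorithm in [8] splits the instance at bridges, shrinks pendant trees, refines long paths into "robust" and "nice" connectors, and solves linear programs for auxiliary tree instances. We need none of these steps. For all but $O(\mathrm{fes})$ edges, the input itself shows which vertices have to use the edge. This gives a system of inequalities between labels, and a solution with as few ties as possible is a realization.

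**Related work.** Several ingredients come from [8]:

- a source and a terminal for each clause;
- auxiliary paths that start early and end late;
- induced cycles that prevent arcs from being labeled, an idea going back to Döring [6];
- the Set Cover encoding behind Theorem 5;
- the label bounds of Lemma 10, including the argument for the first one, and the plan of guessing $O(\mathrm{fes}^2)$ labels;
- two variables per edge, with equalities forced by missing arcs, as in their linear program for trees.

Solving order constraints through strongly connected components is a standard method for the point algebra; see van Beek [1]. Other recent realization problems prescribe path metrics [5], or require some reachabilities and forbid none [2, 3]. We know of no proofs of the theorems of [8] besides the original ones.

**Organization of the paper.** Section 2 fixes notation. Section 3 proves undirected hardness and, as a further application of Lemma 3, the W[2]-hardness result of [8]. Section 4 presents the algorithm and depends only on Section 2. Section 5 proves directed hardness.

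## 2 Preliminaries

A *temporal graph* is a graph, directed or undirected, with a finite set $\lambda(e)\subseteq\mathbb N$ of labels on each edge $e$. An edge is *labeled* if $\lambda(e)\ne\emptyset$, and a pair $(e,t)$ with $t\in\lambda(e)$ is a *time edge*. A path or walk is *temporal* if one can choose a label on each of its edges so that the labels increase (*strict* paths) or do not decrease (*non-strict* paths). A temporal walk between distinct vertices contains a temporal path between them.

The *reachability graph* $\mathcal R(\mathcal G)$ has an arc $(u,v)$ if $u\ne v$ and $\mathcal G$ has a temporal path from $u$ to $v$. It is computable in polynomial time by scanning the labels in increasing order.

A labeling is *simple* if no edge has two labels, *proper* if adjacent edges share no label, and *happy* if it is both. For digraphs, some authors impose properness only on consecutive arcs. Our proof works under either convention.

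> **Reachability Graph Realizability (RGR)**
> **Input:** A digraph $D=(V,A)$ on $n$ vertices, without loops or parallel arcs.
> **Question:** Is $D=\mathcal R(\mathcal G)$ for some temporal graph $\mathcal G$?

Such a $\mathcal G$ is a *realization*. We write URGR and DRGR for the undirected and directed problems. Each has the six versions in Table 1. By *the two strict versions* we mean Any Strict and Simple Strict. A happy realization is valid in all six versions.

All versions are in NP: keep only the time edges of one temporal path per arc, and replace these at most $n^3$ labels by their ranks. The two strict versions of DRGR are trivial, since giving every arc the label 1 realizes $D$ [6].

**The solid graph.** A pair $uv$ is a *solid edge* if $(u,v),(v,u)\in A$. These edges form the *solid graph* $G$. An undirected realization labels only solid edges, and a directed one labels only arcs of $D$. The following is immediate from the definitions.

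**Observation 1.** *In every realization of $D$:*

1. *If $u$ comes before $v$ on a temporal path, then $(u,v)\in A$.*
2. *If $(u,v,w)$ is a path with both edges labeled and $(u,w)\notin A$, then $\max\lambda(vw)\le\min\lambda(uv)$. Outside the two strict versions, this inequality is strict.*

## 3 Hardness of the Undirected Versions

Call a CNF formula *tidy* if every clause has at most three literals, on distinct variables, every variable occurs in at most three clauses, and any two clauses share at most one variable.

Tovey's transformation [10] makes any 3-CNF formula tidy. First remove repeated literals and tautological clauses. If a variable has $r$ occurrences, introduce $\max(r,3)$ copies $x_j$, use a different copy for each occurrence, and add the clauses $\neg x_j\vee x_{j+1}$ cyclically. This preserves satisfiability and increases the size only linearly. Satisfiability of tidy formulas $\phi$ is therefore NP-hard. Under the ETH, 3-SAT has no $2^{o(|\phi|)}$-time algorithm [9], so the same holds for tidy formulas.

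Fix a tidy formula $\phi$ with clauses $C_1,\dots,C_m$. Both of our reductions have a vertex $x$ for each variable $x$, and vertices $s_i,t_i$ for each clause $C_i$.

**Lemma 2.** *Suppose that, for $i\ne j$, the digraph $D$ has the arc $(s_i,t_j)$ only if $C_i$ and $C_j$ share a literal. Suppose also that some realization of $D$ has, for each $i$, a temporal path $(s_i,x(i),t_i)$ with $x(i)$ a variable of $C_i$. Then $\phi$ is satisfiable.*

*Proof.* Let $x(i)=x(j)=x$ with $i\neq j$, and say the path from $s_i$ enters $x$ no later than the path from $s_j$. Then $(s_i,x,t_j)$ is temporal, so $C_i$ and $C_j$ share a literal. As $x$ is their only common variable, it has the same sign in both. We can thus set every $x(i)$ so that it satisfies $C_i$. ∎

**Making arcs optional.** Let $D_0=(V_0,A_0)$ be a digraph whose arcs are partitioned into a set $Q$ of *required* arcs and a set $B$ of *free* arcs. We build an undirected temporal graph $\mathcal F$, the *frame*, that takes care of the free arcs.

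Give every $v\in V_0$ two new neighbors $v^-$ and $v^+$. For every $b=(u,v)\in B$, add two new vertices and three edges to complete the path
$$(u,\ u^-,\ p_b,\ q_b,\ v^+,\ v).$$
Assign one label to each edge, all distinct, so that the five kinds of edges appear in the order of this path. Thus all edges $vv^-$ come first and all edges $vv^+$ come last.

Write $\langle u,v\rangle=\{u,u^-\}\times\{v,v^+\}$. The *completion* $D$ of $D_0$ is $\mathcal R(\mathcal F)$ together with the arcs in $\langle u,v\rangle$ for all $(u,v)\in Q$.

**Lemma 3.** *The completion $D$ has the following properties.*

1. *$D[V_0]=D_0$, and the solid edges of $D$ are those of $D_0$ and the edges of $\mathcal F$.*
2. *If the strict reachability graph of an undirected temporal graph $\mathcal H$ on $V_0$ contains $Q$ and is contained in $A_0$, then $D$ has a strict realization. It is simple (happy) if $\mathcal H$ is.*
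3. *In every undirected realization of $D$, every temporal path from $s$ to $t$ with $(s,t)\in Q$ stays in $V_0$.*

*Proof.* By the order of the labels, every temporal path of $\mathcal F$ with at least two edges is of the form $(v^-,v,v^+)$ or is a subpath of
$$(y,\ u^-,\ p_b,\ q_b,\ v^+,\ z),\qquad b=(u,v)\in B. \tag{$*$}$$
Here $y$ is $u$ or a vertex $p_{b'}$ whose edge to $u^-$ is earlier than that of $p_b$. Likewise, $z$ is $v$ or a vertex $q_{b'}$ whose edge to $v^+$ is later than that of $q_b$.

(1) By $(*)$, the arcs of $\mathcal R(\mathcal F)$ inside $V_0$ are exactly the free arcs, so $D[V_0]=D_0$. Only the frame neighbors of $u^-$ have arcs to $u^-$. Apart from its frame neighbors, $p_b$ has arcs only from $u$ and the earlier vertices $p_{b'}$, and it has no arc back to these. So all solid edges at $u^-$ and $p_b$ are frame edges. The vertices $v^+$ and $q_b$ are symmetric.

(2) Add $\mathcal H$ to $\mathcal F$ at unused times after all edges $vv^-$ and before all edges $vv^+$. Consider a temporal path that uses an edge of $\mathcal H$, and a maximal subpath inside $\mathcal H$, say from $u$ to $v$. Only the single edge $u^-u$ can precede this subpath, and only the single edge $vv^+$ can follow it. Both extensions are possible. So $\mathcal H$ contributes exactly the sets $\langle u,v\rangle$ for the arcs $(u,v)$ of $\mathcal R(\mathcal H)$. For free arcs, these sets already lie in $\mathcal R(\mathcal F)$. The reachability graph is therefore $D$.

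(3) By (1), a path from $s$ to $t$ that leaves $V_0$ contains some $p_b$. If the path is temporal, then $(s,p_b)$ and $(p_b,t)$ are arcs of $D$. By $(*)$, the first arc makes $s$ the tail of $b$, and the second then gives $(s,t)\in B$, a contradiction. ∎

**Theorem 4.** *All six versions of URGR are NP-hard on digraphs of bounded degree whose solid graph is triangle-free. Under the ETH, none can be solved in $2^{o(|V|+|A|)}\cdot n^{O(1)}$ time.*

*Proof.* Let $V_0$ consist of the variables of $\phi$ and the vertices $s_i,t_i$. The required arcs are the arcs $(s_i,t_i)$. The free arcs are:

- both directions of $s_ix$ and of $t_ix$, for each variable $x$ of $C_i$;
- $(s_i,s_j)$, $(t_i,t_j)$, $(s_i,t_j)$, and $(s_j,t_i)$, whenever $i<j$ and $C_i,C_j$ share a literal.

Let $D$ be the completion. Both $D_0$ and $\mathcal F$ have bounded degree, and temporal paths in $\mathcal F$ have at most five edges. Hence $D$ has bounded degree and size $O(|\phi|)$. The solid graph of $D_0$ is bipartite, with the variables on one side, and no frame edge lies in a triangle. It remains to show that, in each version, $\phi$ is satisfiable if and only if $D$ is realizable.

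(⇒) Fix a satisfying assignment and a variable $x(i)$ that satisfies $C_i$. Give the edge $s_ix(i)$ the label $i$ and the edge $t_ix(i)$ the label $m+i$. This is a happy star forest that realizes all required arcs. Clauses in the same star share a true literal, so it realizes no arc outside $A_0$. By Lemma 3(2), $D$ has a happy realization.

(⇐) By Lemma 3(3), a temporal path from $s_i$ to $t_i$ stays in $V_0$. It contains at most one variable, since no arc joins two variables. So it is $(s_i,x,t_i)$ for a variable $x$ of $C_i$, and Lemma 2 applies. ∎

### 3.1 Hardness for smaller parameters

The frame also replaces the auxiliary gadgets in the parameterized reduction of [8]. This subsection is not used elsewhere.

**Theorem 5.** *The two strict versions of URGR are W[2]-hard for the feedback vertex set number plus the treedepth of the solid graph.*

*Proof.* Deciding whether at most $k$ of the sets $F_1,\dots,F_r\subseteq U$ cover $U$ is W[2]-hard for $k$ [7]. Let $V_0$ contain $U$, a vertex $\top$, and vertices $c_i,d_i$ for $1\le i\le k$, with solid edges $c_i\top$. For all $i,j$ and $u\in F_j$, add vertices $w=w_{iju}$ and $v=v_{iju}$ with

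- solid edges $uw$, $wv$, $vd_i$, $wc_i$, and
- arcs $(u,v)$, $(u,c_i)$, $(u,\top)$, $(w,\top)$.

Finally, add the arcs $(v_{iju},v_{ij'u'})$ for $j<j'$. The arcs $(w,\top)$ and all arcs incident with some $c_i$ are free. The others are required.

Let $D$ be the completion. Deleting the $4k+3$ vertices $\top,\top^\pm,c_i,c_i^\pm,d_i$ from its solid graph cuts the path of every free arc and leaves a forest of depth at most four. So both parameters are $O(k)$.

(⇒) Let $F_{j_1},\dots,F_{j_k}$ be a cover. For $w=w_{iju}$ and $v=v_{iju}$, label $uw$ with $1$, and label $wv$ and $vd_i$ with $j+1$. If $j=j_i$, also label $wc_i$ with $j+1$. Label each $c_i\top$ with $r+2$. The strict temporal paths with at least two edges are the paths $(u,w,v)$, the subpaths of $(u,w_{ij_iu},c_i,\top)$, and the paths $(v_{iju},d_i,v_{ij'u'})$ with $j<j'$. So Lemma 3(2) gives a simple realization.

(⇐) We apply Lemma 3(3) and Observation 1(1) to required arcs. A temporal path from $u$ to $\top$ must begin with some $(u,w_{iju},c_i)$. It thus suffices to show that, for each $i$, all labeled edges $w_{iju}c_i$ have the same $j$.

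Suppose that $wc_i$ and $w'c_i$ are labeled, where $w=w_{iju}$, $w'=w_{ij'u'}$, and $j<j'$. Put $v=v_{iju}$ and $v'=v_{ij'u'}$. The only solid neighbors of $v$ in $V_0$ are $w$ and $d_i$, and similarly for $v'$. So the arcs $(w,v)$ and $(w',v')$ force $wv$ and $w'v'$ to be labeled, and the arc $(v,v')$ forces $(v,d_i,v')$ to be temporal. By Observation 1(2), applied in both directions, the edges of $(c_i,w,v,d_i)$ all carry the same single label. So do those of $(c_i,w',v',d_i)$. Hence $(w,c_i,w')$ is temporal, although $(w,w')$ is not an arc. ∎

## 4 An Algorithm for Small Feedback Edge Sets

Let $\mathrm{fes}$ be the least number of edges whose deletion turns the solid graph $G$ into a forest, and put $k=\max(\mathrm{fes},2)$.

**Theorem 6.** *All six versions of URGR can be solved in $k^{O(k^2)}\cdot n^{O(1)}$ time. In particular, they can be solved in polynomial time if $G$ is a tree.*

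### 4.1 Plain and ambiguous edges

Let $N^-[v]$ consist of $v$ and its in-neighbors in $D$, and let $N^+[v]$ consist of $v$ and its out-neighbors.

**Definition 7.** An edge of $G$ is *plain* if, for each of its endpoints $v$, it is a bridge of both $G[N^-[v]]$ and $G[N^+[v]]$. The other edges are *ambiguous* and form the set $K$. For a plain edge $uv$, let

- $\mathrm{In}(u,v)$ be the component of $u$ in $G[N^-[v]]-uv$, and
- $\mathrm{Out}(u,v)$ be the component of $v$ in $G[N^+[u]]-uv$.

Temporal paths to $v$ stay in $N^-[v]$, and temporal paths from $u$ stay in $N^+[u]$. This gives the following.

**Observation 8.** *Let $uv$ be plain, $x\in\mathrm{In}(u,v)$, and $y\in\mathrm{Out}(u,v)$. Every realization has a temporal path from $x$ to $v$, and all such paths end with $uv$. It also has a temporal path from $u$ to $y$, and all such paths start with $uv$. In particular, $uv$ is labeled.*

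For distinct edges $e=uv$ and $f=vw$, write $e\preceq f$ if $(w,u)\notin A$. If both are labeled in a realization, then Observation 1(2) says that
$$e\preceq f\quad\Longrightarrow\quad \max\lambda(e)\le\min\lambda(f), \tag{1}$$
with strict inequality outside the two strict versions.

A plain edge lies in no triangle. So if $e$ or $f$ is plain, then $e\preceq f$ or $f\preceq e$. If in addition some temporal path traverses $e$ and then $f$, then $e\preceq f$.

**Lemma 9.** $|K|=O(k)$.

*Proof.* Call a vertex $v$ a *join* if it lies on a cycle of $G[N^-[v]]$, and a *fork* if it lies on a cycle of $G[N^+[v]]$. Every ambiguous edge is incident with a join or a fork. It also lies in the 2-core of $G$, obtained by repeatedly deleting vertices of degree at most one.

In the 2-core we have $\sum_v(\deg v-2)\le 2k$, so the vertices of degree at least three have total degree at most $6k$. Hence the vertices of degree two induce at most $3k$ paths and at most $k$ cycles. Call these *threads*.

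A cycle that meets a thread contains it. So a join in a thread has an arc from every other vertex of that thread. The joins in a thread are therefore pairwise adjacent in $G$, and there are at most three of them. The same holds for forks. Thus $|K|\le 6k+4k\cdot6\cdot2$. ∎

**Lemma 10.** *In any version, a realization with the fewest time edges has at most two labels on each plain edge and at most $8|K|$ labels on each ambiguous edge.*

*Proof.* Deleting labels keeps a labeling simple or proper and creates no temporal path.

Let $e$ be plain. On any temporal path through $e$, by (1), the preceding edge is used no later than $\min\lambda(e)$ and the following edge no earlier than $\max\lambda(e)$. If $e$ had a third label, that label alone would suffice.

Let $e$ be ambiguous and $t\in\lambda(e)$. By minimality, there is an arc $(x,y)$ all of whose temporal paths use $(e,t)$. Take such a path $P$, and let $g$ be the first edge of the maximal run of ambiguous edges on $P$ that contains $e$. The edge before $g$, if any, is plain, so it is used no later than $\min\lambda(g)$. We may thus assume that $P$ uses one of the two smallest labels of $g$.

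Let $b$ be the endpoint of $e$ that comes later on $P$. Then $t$ is the earliest arrival time at $b$ among temporal walks that start with this traversal of $g$. Indeed, an earlier walk could be spliced into $P$ to avoid $(e,t)$. So $t$ is determined by $g$, its direction, one of two labels of $g$, and $b$. This leaves at most $8|K|$ values. ∎

Call adjacent plain edges $e,f$ *twins* if $e\preceq f\preceq e$. Up to twins, only a few plain edges can share a label with an adjacent ambiguous edge.

**Lemma 11.** *In polynomial time, we can correctly reject $D$ or compute a set $K^+\supseteq K$ of at most $9|K|$ edges with the following property. If, in some realization, a plain edge shares a label with an adjacent ambiguous edge, then it lies in $K^+$ or has a twin in $K^+$.*

*Proof.* Fix a realization and a vertex $v$, and put $\sigma(e)=\min\lambda(e)+\max\lambda(e)$. Consider distinct plain edges $e=uv$ and $f=vw$. If $e\preceq f$, then $\sigma(e)\le\sigma(f)$ by (1). Otherwise $(w,u)\in A$ and $f\preceq e$. Then $u\in\mathrm{Out}(w,v)$ and $w\in\mathrm{In}(v,u)$, so $(w,v,u)$ is temporal by Observation 8. Together with (1), this gives $\sigma(f)<\sigma(e)$.

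Thus $e\preceq f$ if and only if $\sigma(e)\le\sigma(f)$. In particular, $\preceq$ arranges the plain edges at $v$ into linearly ordered classes of twins. If it does not, we reject $D$.

Start with $K^+=K$. For each $g\in K$ and each endpoint $v$ of $g$, consider the plain edges $f$ at $v$. Add one edge from each of the first two classes among those with $g\preceq f$, and one from each of the last two classes among those with $f\preceq g$, as far as these classes exist.

Suppose that a plain edge $f$ at $v$ shares a label $t$ with $g$. By symmetry, let $g\preceq f$. If $f$ is in neither of the first two classes, then the two chosen edges $f_1,f_2$ satisfy $g\preceq f_i\preceq f$. By (1), both have label set $\{t\}$. Hence $\sigma(f_1)=\sigma(f_2)$, although they are in different classes. ∎

### 4.2 The algorithm

We try every labeling $\kappa$ of $K^+$ that has at most $8|K|$ labels on each ambiguous edge and one or two labels on each plain edge. If the realization must be simple, we allow at most one label per edge. There are $O(k^2)$ labels in total and only their relative order matters, so there are $k^{O(k^2)}$ choices.

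Given $\kappa$, discard the unlabeled ambiguous edges. Every other ambiguous edge $e$ gets one variable for each of its labels, and we call the first and last of these $\ell_e$ and $h_e$. Every plain edge $e$ of $G$ gets two variables $\ell_e,h_e$ for its lowest and highest label. These are the same variable if the realization must be simple. Any assignment of the variables defines a labeling.

Let $\Sigma$ consist of the following constraints.

- **(C1)** $z\le z'$, for all variables $z,z'$ of edges in $K^+$ that satisfy this inequality under $\kappa$.
- **(C2)** $\ell_e\le h_e$ for every $e$, and $h_e\le\ell_f$ whenever $e\preceq f$.
- **(C3)** Let $e=uv\preceq f=vw$ be plain, and let $x\in\mathrm{In}(u,v)$ and $y\in\mathrm{Out}(v,w)$ be distinct with $(x,y)\notin A$. For every such choice, require $h_e=\ell_f$. If $x=u$, also require $\ell_e=h_e$. If $y=w$, also require $\ell_f=h_f$.

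View $\Sigma$ as a digraph on the variables, with one arc per inequality and two per equality. Number its strongly connected components in topological order, and let $\mu$ assign to each variable the number of its component. Then $\mu$ satisfies $\Sigma$, and two variables are equal under $\mu$ only if they are equal in every solution of $\Sigma$.

We accept if, for some $\kappa$, the labeling $\mu$ is a realization of the required kind.

*Proof of Theorem 6.* Each $\kappa$ takes polynomial time, and only yes-instances are accepted. Conversely, let $\lambda$ be a realization as in Lemma 10, and let $\kappa$ be its restriction to $K^+$, up to order-preserving renaming of labels. Regard $\lambda$ as an assignment of the variables. We show that $\mu$ is a realization.

**Claim A.** *$\lambda$ satisfies $\Sigma$.*

Constraints (C1) and (C2) hold by the choice of $\kappa$ and by (1). For (C3), Observation 8 gives a temporal path from $x$ that ends with $e$ at some time $a$, and a temporal path to $y$ that starts with $f$ at some time $d$. Since $x$ does not reach $y$,
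$$d\le a\le\lambda(h_e)\le\lambda(\ell_f)\le d.$$
If $x=u$, we may take $a=\lambda(\ell_e)$. If $y=w$, we may take $d=\lambda(h_f)$. This proves Claim A.

For any two variables of adjacent edges, $\Sigma$ implies an inequality between them. This follows from (C1) if both edges are ambiguous, and from (C1) and (C2) otherwise. Both $\lambda$ and $\mu$ satisfy this inequality, and every tie under $\mu$ is a tie under $\lambda$. So *$\lambda$ and $\mu$ compare variables of adjacent edges in the same way, except that $\mu$ may break a tie of $\lambda$.* In particular, $\mu$ is proper if $\lambda$ is. By construction, it is simple when this is required.

**Claim B.** *If $\mu$ breaks a tie between adjacent edges, then both edges are plain.*

Suppose that one of them is ambiguous. By Lemma 11, the other lies in $K^+$ or has a twin there. Since (C2) equates all variables of twins, (C1) enforces the tie. This proves Claim B.

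Outside the two strict versions, adjacent plain edges never share a label under $\lambda$, by (1). So no tie between adjacent edges is broken, $\mu$ and $\lambda$ have the same temporal paths, and we are done.

In the two strict versions, every temporal path under $\lambda$ remains temporal under $\mu$. Suppose that $\mu$ has a temporal path $P$ from $x$ to $y$ with $(x,y)\notin A$, and choose a shortest such path over all $x,y$. As $P$ is not temporal under $\lambda$, it has consecutive edges $e=uv$ and $f=vw$, with variables $z$ and $z'$ respectively, such that
$$\mu(z)<\mu(z')\qquad\text{and}\qquad\lambda(z)=\lambda(z').$$
Both edges are plain by Claim B. The inequality rules out $f\preceq e$, so $e\preceq f$.

The ends of every proper subpath of $P$ form an arc of $D$. Hence $x\in\mathrm{In}(u,v)$ and $y\in\mathrm{Out}(v,w)$, and (C3) gives $\mu(h_e)=\mu(\ell_f)$. It follows that $\mu(z)<\mu(h_e)$ or $\mu(\ell_f)<\mu(z')$. By symmetry, assume the former.

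Then $z=\ell_e$, and $x\ne u$ by (C3). Since $\lambda(\ell_e)\le\lambda(h_e)\le\lambda(z')=\lambda(\ell_e)$, the edge $e$ has a single label under $\lambda$. Since $x\neq u$, the part of $P$ from $u$ to $y$ is a proper subpath, so $y\in\mathrm{Out}(u,v)$.

By Observation 8, $\lambda$ has a temporal path from $x$ that ends with $e$ and a temporal path to $y$ that starts with $e$. Both cross $e$ from $u$ to $v$ at the same time. So $x$ reaches $y$ under $\lambda$, a contradiction. ∎

When the realization must be simple, $\kappa$ has only $O(k)$ labels, and the running time drops to $k^{O(k)}\cdot n^{O(1)}$.

## 5 Hardness of the Directed Versions

We return to the tidy formula $\phi$ of Section 3. In a digraph, one private vertex suffices to supply a free arc. We must, however, prevent the arcs $(s_i,t_i)$ from being labeled themselves.

**Theorem 12.** *The Proper, Happy, and both Non-strict versions of DRGR are NP-hard on digraphs with a feedback arc set of size one. Under the ETH, none can be solved in $2^{o(|V|+|A|)}\cdot n^{O(1)}$ time.*

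*Proof.* Start with the variables and the vertices $s_i,t_i$. The *free* arcs are $(s_i,x)$ and $(x,t_i)$ for each variable $x$ of $C_i$, and $(s_i,t_j)$ whenever $i\ne j$ and $C_i,C_j$ share a literal. The digraph $D$ consists of:

- each free arc $b=(u,v)$, together with a path $(u,p_b,v)$ through a new vertex $p_b$;
- the cycles $(s_i,t_i,\alpha,\beta,s_i)$, where $\alpha,\beta$ are two new vertices shared by all clauses.

It has size $O(|\phi|)$, and deleting $(\alpha,\beta)$ makes it acyclic.

(⇒) Fix a satisfying assignment and a variable $x(i)$ that satisfies $C_i$. Give distinct labels to the following seven kinds of arcs, one kind after another:
$$(u,p_b),\quad (s_i,x(i)),\quad (\beta,s_i),\quad (\alpha,\beta),\quad (t_i,\alpha),\quad (x(i),t_i),\quad (p_b,v).$$
At each of $s_i,t_i,\alpha,\beta$, all outgoing labels are smaller than all incoming labels, so no temporal path passes through these vertices. Moreover, no arc can precede an arc of the first kind or follow an arc of the last kind.

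The temporal paths with at least two arcs are therefore exactly the paths $(u,p_b,v)$ and the paths $(s_i,x,t_j)$ with $x=x(i)=x(j)$. The former realize all free arcs. The latter realize all arcs $(s_i,t_i)$ and otherwise only free arcs. All remaining arcs of $D$ are labeled, so we have a happy realization.

(⇐) In any realization, the arcs $(t_i,\alpha)$ and $(\alpha,\beta)$ are labeled, since each is the only arc leaving its tail. So is $(\beta,s_i)$, the only arc entering $s_i$. The cycle $(s_i,t_i,\alpha,\beta,s_i)$ is induced. If $(s_i,t_i)$ were labeled too, the labels would strictly decrease all the way around it by Observation 1(2), which is impossible.

Hence a temporal path from $s_i$ to $t_i$ has an inner vertex. Every inner vertex has an arc from $s_i$ and an arc to $t_i$, so it is a variable of $C_i$. As no arc joins two variables, the path is of the form $(s_i,x,t_i)$. By Lemma 2, $\phi$ is satisfiable. ∎

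Together with Theorem 4 and the remarks in Section 2, this proves every entry of Table 1. The feedback arc set cannot be made empty, because every acyclic digraph is realizable: label its arcs so that the labels decrease along all paths [8].

## 6 Conclusion

The hardness of RGR comes from one fact: when two temporal paths meet at a vertex, the earlier one can continue along the other. Its tractability on tree-like solid graphs comes from the fact that the input determines every tie that must be kept between plain edges.

Two questions of [8] are not settled here. One is whether URGR has a polynomial kernel for the feedback edge set number. The other is whether Theorem 5 extends to the remaining four undirected versions. Lemma 3 applies to those versions as well, so a reduction may use free arcs as long as the frame keeps the parameters small.
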